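\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\seq}{\subseteq}
\newcommand{\df}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\cG}{\overline{\Gr}}
\newcommand{\Kz}{\mathsf{K_a}}
\newcommand{\KHz}{\mathsf{KH_a}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Ca}{C_a}
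\DeclareMathOperator{\Cc}{C}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{frontmatter}
\journal{arXiv}
\title{A short proof of Stone-Gelfand duality\\ for metrically complete lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbadini, Marra, and Spada proved that metrically complete unital lattice-ordered groups are dual to arithmetically normal spaces, a class of compact Hausdorff spaces with a denominator attached to each point. We give a short proof of the whole duality. The main step of the original proof, an arithmetic Urysohn Lemma, is replaced by a rounding argument. The points of denominator between $1$ and $n$ form a Stone space, on which a continuous function can be rounded to admissible values; at every other point, each real number is already within $1/n$ of an admissible value. Repeated rounding yields an arithmetic Tietze Theorem, and the duality follows with the help of one separation lemma.
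\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s:intro}

Let $\Gr$ denote the category of Abelian lattice-ordered groups (\emph{$\ell$-groups}) with a distinguished \emph{unit}, that is, an element $1$ such that every element lies below a positive multiple of $1$. Morphisms preserve the group operations, the lattice operations, and the unit. Writing $p$ for $p\cdot 1$ and $\abs{g}$ for $g\vee(-g)$, each object $G$ carries the seminorm
\[
\norm{g}\df\inf\{p/q\mid p,q\in\Z,\ p\geq 0,\ q>0,\ q\abs{g}\leq p\}.
\]
The group $G$ is \emph{Archimedean} if $g\leq 0$ whenever the positive multiples of $g$ have a common upper bound. It is \emph{metrically complete} if, in addition, it is complete for the distance $\norm{g-h}$. Let $\cG$ be the full subcategory on these groups.

Yosida's form of Stone-Gelfand duality \cite{Yosida} identifies the metrically complete unital vector lattices with the lattices $\Cc(X)$ of continuous real functions on compact Hausdorff spaces. For groups, Goodearl and Handelman \cite[Theorem~5.5]{GH} showed that one obtains all objects of $\cG$ by restricting the value at each $x\in X$ to a group $A_x$ equal to $\R$ or to some $\frac1n\Z$. Abbadini, Marra, and Spada \cite{AMS} turned this representation into a duality. They encode $A_x$ by a \emph{denominator} $\zeta(x)$, equal to $0$ or to $n$ respectively, and single out a category $\KHz$ of \emph{arithmetically normal} pairs $(X,\zeta)$. Their main result \cite[Theorem~7.10]{AMS} is that $\cG$ and $\KHz$ are dually equivalent. It has since been applied in their study of the axiomatisability of $\cG$ \cite{AMS2}. Our purpose is to give a simpler proof.

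The difficulty lies in producing enough continuous functions $f$ with $f(x)\in A_x$ for all $x$. The only earlier proof known to us, in \cite[Sections~5 and~6]{AMS}, carries the arithmetic constraints through Urysohn's construction. It axiomatises systems of level sets, called drafts, refines them one level at a time, and shows that a dense draft comes from a function of the required kind. We shall instead start from an ordinary continuous function and correct it.

To see how, take $X=[0,1]$, where a rational number has its usual denominator and an irrational one has denominator $0$. Only finitely many points have denominator between $1$ and $n$, so we can move the graph of a continuous function until its values at those points are admissible. The new function is then within $1/n$ of an admissible value at \emph{every} point, because the remaining groups $A_x$ have no gaps as long as $1/n$. The next correction therefore has size at most $1/n$, however many points it deals with. If $n$ is doubled each time, the corrections are summable. In a general arithmetically normal space the finite sets become Stone spaces, and the same argument works.

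Successive approximation by means of clopen partitions is a method from Michael's theory of continuous selections \cite{Michael}. The closest result there is the following.

\begin{theorem}[{Michael and Pixley, \cite[Theorem~1.1]{MP}}]\label{t:MP}
Let $X$ be a paracompact Hausdorff space, and let $Z\seq X$ be such that every closed subset of $X$ contained in $Z$ has covering dimension at most $0$. Let $\Phi$ be a lower semicontinuous map from $X$ to the nonempty closed subsets of a Banach space, with $\Phi(x)$ convex for $x\notin Z$. Then there is a continuous $f$ with $f(x)\in\Phi(x)$ for all $x\in X$.
\end{theorem}

\noindent Our extension result, Theorem~\ref{t:tietze}, can be deduced from this one by taking for $Z$ the set of points of nonzero denominator; we have not seen this connection recorded. We do not use Theorem~\ref{t:MP}, or any other selection theorem, since the direct argument takes only a few lines. Nor do we assume any result of \cite{AMS} or \cite{GH}. Apart from elementary facts on compact spaces and $\ell$-groups, we rely on two classical theorems.
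\begin{itemize}
\item \emph{Tietze's Theorem} \cite[Theorem~2.1.8]{Engelking}. A continuous map from a closed subset of a compact Hausdorff space $X$ to an interval $[a,b]$ extends to a continuous map $X\to[a,b]$.
\item \emph{H\"older's Theorem} (see \cite{BKW}), in the following form. Each maximal $\ell$-ideal of a unital Abelian $\ell$-group $G$ is the kernel of a morphism $G\to\R$.
\end{itemize}

As in \cite{AMS}, the strategy is to determine the objects fixed by a dual adjunction. Section~\ref{s:spaces} recalls the adjunction, whose routine verification is left to the Appendix. Section~\ref{s:separation} contains a separation lemma that serves both sides of the duality. Section~\ref{s:normal} records what we need about normality. The rounding argument is in Section~\ref{s:tietze}, where it identifies the fixed spaces. Section~\ref{s:groups} identifies the fixed groups, along classical lines, and ends with the duality, Theorem~\ref{t:main}.

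\section{Arithmetic spaces and the adjunction}\label{s:spaces}

The notions in this section are those of \cite[Section~2]{AMS}. Order $\N=\{0,1,2,\dots\}$ by divisibility, so that $0$ is the top element, and set
\[
R_0\df\R,\qquad R_n\df\tfrac1n\Z\quad(n>0).
\]
Since a subgroup of $\R$ is cyclic or dense, these are all the closed subgroups of $\R$ that contain $1$. Moreover, $R_m\seq R_n$ exactly when $m$ divides $n$. Let $\den r$ be the reduced denominator of $r$ if $r$ is rational, and $0$ otherwise; thus $r\in R_n$ exactly when $\den r$ divides $n$. For a subgroup $H$ of $\R$ containing $1$ we have
\begin{equation}\label{eq:closure}
\overline{H}=R_n,\quad\text{where } n=\lcm\{\den r\mid r\in H\},
\end{equation}
because each side is the least of the groups $R_m$ containing $H$.

\begin{definition}
An \emph{a-space} is a topological space $X$ with a function $\zeta\colon X\to\N$ such that $\{x\in X\mid \zeta(x)\text{ divides }n\}$ is closed for each $n\in\N$. (In other words, $\zeta$ is continuous for the upper topology.) We put $A_x\df R_{\zeta(x)}$. An \emph{a-map} is a continuous map $f$ between a-spaces such that $\zeta(f(x))$ divides $\zeta(x)$, or equivalently $A_{f(x)}\seq A_x$, for all $x$. Compact a-spaces and a-maps form the category $\Kz$.
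\end{definition}

The isomorphisms of a-spaces are the homeomorphisms that preserve $\zeta$. Subspaces of a-spaces carry the restriction of $\zeta$, and $\R$ carries $\den$. For $X$ in $\Kz$, the a-maps from $X$ to $\R$ form the set
\[
\Ca(X)\df\{f\in\Cc(X)\mid f(x)\in A_x\text{ for all }x\in X\}.
\]
Each $A_x$ is a closed subgroup containing $1$, so $\Ca(X)$ is a uniformly closed unital $\ell$-subgroup of $\Cc(X)$. Its unit induces the supremum norm, which we take to be $0$ if $X$ is empty.

For $G$ in $\Gr$, let $\Max G\seq\R^G$ be the set of morphisms $x\colon G\to\R$, with the topology of pointwise convergence and with $\zeta(x)\df\lcm\{\den x(g)\mid g\in G\}$. By \eqref{eq:closure},
\begin{equation}\label{eq:fibre}
A_x=\overline{x[G]}\qquad(x\in\Max G).
\end{equation}
For $g\in G$ we write $\hat g$ for the continuous function $x\mapsto x(g)$ on $\Max G$.

\begin{proposition}\label{p:adjunction}
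Each $\Max G$ is a compact Hausdorff a-space. Acting on morphisms by precomposition, $\Max\colon\Gr\to\Kz$ and $\Ca\colon\Kz\to\Gr$ form a dual adjunction with units
\begin{align*}
\eta_X&\colon X\to\Max\Ca(X), & \eta_X(x)(f)&\df f(x),\\
\eps_G&\colon G\to\Ca(\Max G), & \eps_G(g)&\df\hat g.
\end{align*}
\end{proposition}

\noindent The proof is in the Appendix.

\section{Separation in maximal spectra}\label{s:separation}

The next lemma is of a standard kind. The device of multiplying and translating by integers is also used in \cite[proof of Theorem~7.6]{AMS}.

\begin{lemma}\label{l:separation}
Let $G$ be in $\Gr$, let $K\seq\Max G$ be closed, and let $x\in\Max G\setminus K$. There is $u\geq 0$ in $G$ such that $\hat u(x)=0$ and $\hat u\geq 1$ on $K$.
\end{lemma}

\begin{proof}
Let $y\in K$. Since $y\neq x$, some $g\in G$ has $\hat g(y)\neq\hat g(x)$. Multiplying $g$ by an integer, we arrange that $\hat g(y)-\hat g(x)>2$. Adding an integer, we further arrange that $-1<\hat g(x)\leq 0$, whence $\hat g(y)>1$. Thus the open sets $\{\hat g>1\}$ with $\hat g(x)\leq 0$ cover the compact set $K$. If $g_1,\dots,g_m$ give a finite subcover, take $u\df 0\vee g_1\vee\dots\vee g_m$.
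\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma~3.1]{AMS}}]\label{l:onto}
For every compact a-space $X$, the map $\eta_X$ is surjective.
\end{lemma}

\begin{proof}
The image of $\eta_X$ is compact, hence closed in $\Max\Ca(X)$. If it omitted a point $\varphi$, Lemma~\ref{l:separation} would give $u\in\Ca(X)$ with $\varphi(u)=0$ and $u\geq 1$ on $X$. But $\varphi$ preserves the order and the unit, so $\varphi(u)\geq 1$, a contradiction.
\end{proof}

\section{Normality, and the points of bounded denominator}\label{s:normal}

\begin{definition}[{\cite[Definition~4.1]{AMS}}]\label{d:normal}
An a-space $X$ is \emph{\textup{(}arithmetically\textup{)} normal} if it is compact and any two distinct points have disjoint open neighbourhoods $U$ and $V$ such that $\zeta=0$ outside $U\cup V$. These a-spaces form the full subcategory $\KHz$ of $\Kz$.
\end{definition}

In particular, normal a-spaces are Hausdorff. The argument for the next lemma is that of \cite[Theorem~4.5]{AMS}.

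\begin{lemma}\label{l:max-normal}
For every $G$ in $\Gr$, the a-space $\Max G$ is normal.
\end{lemma}

\begin{proof}
Given $x\neq y$, choose $g\in G$ and an irrational $\lambda$ with $\hat g(x)<\lambda<\hat g(y)$. Take $U\df\{\hat g<\lambda\}$ and $V\df\{\hat g>\lambda\}$. A point $z$ outside $U\cup V$ has $z(g)=\lambda$, so $\zeta(z)=0$.
\end{proof}

For an a-space $X$ and an integer $n\geq 1$, put
\[
X_n\df\{x\in X\mid \zeta(x)\in\{1,\dots,n\}\}.
\]
By a \emph{Stone space} we mean a compact space in which distinct points are separated by clopen sets.

\begin{lemma}\label{l:Xn}
Let $X$ be a normal a-space and let $n\geq 1$.
\begin{enumerate}
\item\label{i:open} The set $X_n$ is closed in $X$, and $\{x\in X_n\mid r\in A_x\}$ is open in $X_n$ for each $r\in\R$.
\item\label{i:stone} The space $X_n$ is a Stone space. Hence each of its open covers is refined by a finite partition into clopen sets.
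\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{i:open}) The set $X_n$ is the union of the closed sets $\{x\mid\zeta(x)\text{ divides }m\}$ for $m=1,\dots,n$. The union of those with $r\notin R_m$ is $\{x\in X_n\mid r\notin A_x\}$, which is therefore closed too.

(\ref{i:stone}) Given distinct points of $X_n$, take $U$ and $V$ as in Definition~\ref{d:normal}. Then $X_n\seq U\cup V$, so $U\cap X_n$ is clopen in $X_n$ and separates the two points. It follows by compactness that the clopen sets form a base of $X_n$. An open cover is thus refined by a finite clopen cover, which we make disjoint by removing from each member the preceding ones.
\end{proof}

\section{The arithmetic Tietze Theorem, and the fixed a-spaces}\label{s:tietze}

We write $\dist(t,A)$ for the distance from a real number $t$ to a set $A\seq\R$.

\begin{lemma}[Rounding]\label{l:rounding}
Let $Y$ be a closed subset of a normal a-space $X$, let $\delta>0$, and let $f\in\Cc(X)$ satisfy
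\[
f(y)\in A_y\ \text{ for all }y\in Y,\qquad \dist(f(x),A_x)<\delta\ \text{ for all }x\in X.
\]
Then for every integer $n\geq 1$ there is $g\in\Cc(X)$ such that
\[
g=f\text{ on }Y,\qquad\norm{g-f}\leq\delta,\qquad\dist(g(x),A_x)<\tfrac1n\ \text{ for all }x\in X.
\]
\end{lemma}

\begin{proof}
For $r\in\R$, set
\[
W_r\df\{x\in X_n\mid r\in A_x,\ \abs{r-f(x)}<\delta\}\setminus\{y\in X_n\cap Y\mid f(y)\neq r\}.
\]
The first set on the right is open in $X_n$ by Lemma~\ref{l:Xn}(\ref{i:open}). The second is closed, because $f$ maps the closed set $X_n\cap Y$ continuously into the discrete set $\frac{1}{n!}\Z$. So $W_r$ is open in $X_n$. These sets cover $X_n$: a point $x\in X_n\cap Y$ lies in $W_{f(x)}$, and a point $x\in X_n\setminus Y$ lies in $W_r$ for any $r\in A_x$ with $\abs{r-f(x)}<\delta$.

By Lemma~\ref{l:Xn}(\ref{i:stone}), $X_n$ has a finite partition into clopen sets $P_i\seq W_{r_i}$. Let $h\colon X_n\to\R$ take the value $r_i$ on $P_i$. Then $h$ is continuous, it agrees with $f$ on $X_n\cap Y$, and
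\[
h(x)\in A_x\quad\text{and}\quad\abs{h(x)-f(x)}<\delta\qquad(x\in X_n).
\]
The function equal to $h-f$ on $X_n$ and to $0$ on $Y$ is thus well defined and continuous on the union of these two closed sets. Tietze's Theorem extends it to a continuous $u\colon X\to[-\delta,\delta]$.

Put $g\df f+u$. The first two conclusions are clear. If $x\in X_n$, then $g(x)=h(x)\in A_x$. If $x\notin X_n$, then $A_x$ is $\R$ or $\frac1m\Z$ with $m>n$, so every real number has distance less than $1/n$ from $A_x$.
\end{proof}

\begin{theorem}[Tietze's Theorem for a-spaces]\label{t:tietze}
If $Y$ is a closed subset of a normal a-space $X$, then every a-map $Y\to\R$ extends to an a-map $X\to\R$.
\end{theorem}

\begin{proof}
The given map is bounded, so it has an extension $f_0\in\Cc(X)$. Since $\Z\seq A_x$, we have $\dist(f_0(x),A_x)<1$ for all $x$. Applying Lemma~\ref{l:rounding} to $f_k$ with $\delta=2^{-k}$ and $n=2^{k+1}$, we obtain by recursion continuous extensions $f_1,f_2,\dots$ of the given map such that, for all $k\geq0$ and $x\in X$,
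\[
\norm{f_{k+1}-f_k}\leq 2^{-k}\qquad\text{and}\qquad\dist(f_k(x),A_x)<2^{-k}.
\]
They converge uniformly to a continuous extension $f$, and $f(x)\in A_x$ because $A_x$ is closed.
\end{proof}

\begin{theorem}\label{t:spaces}
For $X$ in $\Kz$, the map $\eta_X$ is an isomorphism exactly when $X$ is normal.
\end{theorem}

\begin{proof}
If $\eta_X$ is an isomorphism, then $X$ is normal by Lemma~\ref{l:max-normal}.

Let $X$ be normal. For $x\neq y$, Theorem~\ref{t:tietze} with $Y=\{x,y\}$ gives $f\in\Ca(X)$ with $f(x)=0$ and $f(y)=1$. So $\eta_X$ is injective. By Lemma~\ref{l:onto} it is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. Theorem~\ref{t:tietze} with $Y=\{x\}$ gives $\{f(x)\mid f\in\Ca(X)\}=A_x$. Therefore $A_{\eta_X(x)}=A_x$ by \eqref{eq:fibre}; that is, $\eta_X$ preserves $\zeta$.
\end{proof}

The following two by-products are not needed for the duality.

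\begin{remark}
A compact a-space is normal if and only if it is Hausdorff and each $X_n$ is a Stone space. Necessity was shown in Section~\ref{s:normal}. Conversely, these are the only consequences of normality that we used to prove that $\eta_X$ is an isomorphism, and this in turn implies normality.
\end{remark}

\begin{remark}
Theorem~\ref{t:tietze} remains true if the codomain $\R$ is replaced by an interval $J=[\alpha,\beta]$ that meets every $A_x$. Indeed, let $B_x\df A_x\cap J$ and $t\in J$. If $\zeta(x)=0$, then $t\in B_x$. If $\zeta(x)>0$, rounding $t$ to $A_x$ in the direction of a point of $B_x$ shows that $\dist(t,B_x)<1/\zeta(x)$. This supplies the two distance estimates used above, for $f_0$ and for points outside $X_n$. The proofs of Lemma~\ref{l:rounding} and Theorem~\ref{t:tietze} now apply to $J$-valued functions, with $B_x$ in place of $A_x$, with $r$ ranging over $J$, and with $g\df\alpha\vee((f+u)\wedge\beta)$. The truncation changes nothing on $X_n\cup Y$ and does not increase $\abs{g-f}$. Extending an a-map that equals $\alpha$ and $\beta$ on two disjoint closed sets, we recover the arithmetic Urysohn Lemma \cite[Theorem~6.7]{AMS} in full.
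\end{remark}

\section{The fixed lattice-groups}\label{s:groups}

We first recall Yosida's embedding \cite{Yosida}, with its standard proof.

\begin{lemma}\label{l:isometry}
If $G$ in $\Gr$ is Archimedean, then $\eps_G$ is injective and preserves the norm.
\end{lemma}

\begin{proof}
Let $h\in G$ satisfy $\hat h<0$ everywhere, and put $h^+\df h\vee0$ and $h^-\df(-h)\vee0$. No point of $\Max G$ vanishes at $h^-$, so by H\"older's Theorem $h^-$ lies in no maximal $\ell$-ideal. Since $G$ has a unit, Zorn's Lemma shows that $h^-$ generates $G$ as an $\ell$-ideal. Hence $h^+\leq mh^-$ for some $m\geq1$. From $h^+\wedge h^-=0$ we get $h^+=h^+\wedge mh^-=0$, that is, $h\leq0$.

Now suppose $\hat g\leq0$. Taking $h=ng-1$ gives $ng\leq1$ for all $n\geq1$, so $g\leq0$. Thus the morphism $\eps_G$ reflects the order. In particular it is injective, and $q\abs{g}\leq p$ is equivalent to $q\abs{\hat g}\leq p$, whence $\norm{g}=\norm{\hat g}$.
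\end{proof}

The next lemma is the case that we need of the Stone-Weierstrass Theorem in \cite[Theorem~7.7]{AMS}. We obtain it from Lemma~\ref{l:separation} by Stone's covering argument \cite{Stone}.

\begin{lemma}\label{l:dense}
For every $G$ in $\Gr$, the image of $\eps_G$ is dense in $\Ca(\Max G)$.
\end{lemma}

\begin{proof}
We may assume that $\Max G$ is nonempty. Fix $f\in\Ca(\Max G)$ and $\delta>0$. Given $x\in\Max G$, use \eqref{eq:fibre} to choose $g\in G$ with $\abs{\hat g(x)-f(x)}<\delta$. The closed set $K\df\{\hat g\geq f+\delta\}$ omits $x$; let $u$ be as in Lemma~\ref{l:separation}. Choose an integer $m\geq\norm{\hat g-f}$ and put $g_x\df g-mu$. Then $\hat g_x\leq\hat g-m\leq f$ on $K$, while $\hat g_x\leq\hat g<f+\delta$ outside $K$. Also $\hat g_x(x)=\hat g(x)$. Hence
\[
\hat g_x<f+\delta\ \text{ everywhere},\qquad\hat g_x(x)>f(x)-\delta.
\]
Finitely many of the open sets $\{\hat g_x>f-\delta\}$ cover $\Max G$. The join $h$ of the corresponding elements $g_x$ satisfies $f-\delta<\hat h<f+\delta$.
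\end{proof}

\begin{theorem}\label{t:groups}
For $G$ in $\Gr$, the map $\eps_G$ is an isomorphism exactly when $G$ is metrically complete.
\end{theorem}

\begin{proof}
Each $\Ca(X)$ is a uniformly closed unital $\ell$-subgroup of $\Cc(X)$, and so is metrically complete. This gives one implication. If $G$ is metrically complete, the image of $\eps_G$ is complete by Lemma~\ref{l:isometry}, hence closed, and it is dense by Lemma~\ref{l:dense}. So the injective morphism $\eps_G$ is surjective, and is therefore an isomorphism.
\end{proof}

\begin{theorem}[{Abbadini, Marra, and Spada, \cite[Theorem~7.10]{AMS}}]\label{t:main}
The functors $\Max$ and $\Ca$, with the units $\eta$ and $\eps$, restrict to a dual equivalence between $\cG$ and $\KHz$.
\end{theorem}

\begin{proof}
An adjunction restricts to an equivalence between the full subcategories on which its units are invertible. For the adjunction of Proposition~\ref{p:adjunction} these are $\KHz$ and $\cG$, by Theorems~\ref{t:spaces} and~\ref{t:groups}.
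\end{proof}

\appendix
\section{Verification of the adjunction}

\begin{proof}[Proof of Proposition~\ref{p:adjunction}]
For each $g\in G$ choose $n_g\in\N$ with $\abs{g}\leq n_g$. Then $\Max G$ is a subset of the compact Hausdorff space $\prod_{g\in G}[-n_g,n_g]$. It is closed, because being a morphism is expressed by equations between continuous functions of the coordinates. By \eqref{eq:fibre}, the points whose denominator divides $n$ form the closed set $\bigcap_{g\in G}\hat g^{-1}[R_n]$. So $\Max G$ is a compact Hausdorff a-space.

A morphism $h\colon G\to H$ induces the continuous map $x\mapsto x\circ h$ from $\Max H$ to $\Max G$. This is an a-map by \eqref{eq:fibre}, since $x[h[G]]\seq x[H]$. An a-map $X\to Y$ induces a morphism $\Ca(Y)\to\Ca(X)$, since a-maps compose and the operations are pointwise. Thus $\Max$ and $\Ca$ are contravariant functors.

Finally, for $X$ in $\Kz$ and $G$ in $\Gr$, consider the following conditions on a function $b\colon X\times G\to\R$: each $b(x,-)$ is a morphism, each $b(-,g)$ is continuous, and $b(x,g)\in A_x$ for all $x$ and $g$. They say precisely that $g\mapsto b(-,g)$ is a morphism $G\to\Ca(X)$. By \eqref{eq:fibre}, and because $A_x$ is closed, they also say precisely that $x\mapsto b(x,-)$ is an a-map $X\to\Max G$. We obtain a bijection
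\[
\hom_{\Gr}(G,\Ca(X))\cong\hom_{\Kz}(X,\Max G),
\]
which is natural because both functors act by precomposition. The identities of $\Ca(X)$ and of $\Max G$ correspond to $\eta_X$ and to $\eps_G$, respectively.
\end{proof}

\end{document}
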